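\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mesh}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Vc}{\overline V}
\newcommand{\Pc}{\overline P}
\newcommand{\dT}{{\partial T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\en}[1]{\|#1\|_a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Degree-robust homogeneous multigrid for HHO]{Degree-robust homogeneous multigrid for hybrid discretizations: the V-cycle for HHO methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65F10, 65N30, 65N55}

\begin{abstract}
We show that homogeneous multigrid for the hybrid high-order (HHO) method, with its classical stabilization and vertex patch smoothing, converges at a rate independent of the mesh size, the number of levels, and the polynomial degree. The domain is any Lipschitz polygon or polyhedron. A fixed number of smoothing steps suffices for every uniformly bounded injection operator that preserves linear finite elements, and one step suffices for a suitable local one. For HHO with full gradient reconstruction, and for HDG and hybridized mixed methods, the standard reconstruction-based injection needs only one smoothing step once the degree is large.
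\\[1ex]\noindent\textsc{Keywords.} Homogeneous multigrid, hybrid high-order methods, degree robustness, vertex patch smoother.
\end{abstract}
\maketitle

%======================================================================
\section{Introduction}
%======================================================================

This work concerns geometric multigrid solvers for hybrid discretizations of the Poisson problem. We ask whether their convergence rate can be bounded independently of the polynomial degree $p$.

Hybrid methods have unknowns in the cells and on the faces, and static condensation leaves a system for the face unknowns alone. Examples are the hybridized Raviart--Thomas (RT-H), Brezzi--Douglas--Marini (BDM-H) and local discontinuous Galerkin (LDG-H) methods \cite{CGL09}, and the Hybrid High-Order (HHO) methods \cite{DEL14,DD20}. Arbitrary order is one of their main attractions, so a solver should not deteriorate as $p$ grows.

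Early multigrid methods for condensed systems pass to conforming linear elements \cite{CDGT14}. \emph{Homogeneous} methods keep the hybrid scheme on all levels; see \cite{LRK22a,LRK22b} for HDG and \cite{DHM21} for HHO. Di Pietro, Dong, Kanschat, Matalon and Rupp \cite{DDKMR} gave a common analysis, based on \cite{BPX91,DGTZ07}. They prove that the V-cycle contracts uniformly under full elliptic regularity if enough smoothing steps are made, and that the variable V-cycle is a uniform preconditioner under reduced regularity. Their constants, and the required number of smoothing steps, depend on $p$. Badia and Manyer \cite{BM26} treat agglomerated polytopal meshes and patch smoothers, under full regularity and again with constants depending on $p$. They observe robustness in $p$ numerically and note that their theory does not cover it. For nonconforming elements of fixed degree, Brenner \cite{Bre04} analyzed the V-cycle with many smoothing steps under reduced regularity.

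Vertex patch smoothers are known to be robust in $p$ for conforming elements \cite{Pav94,SMPZ08,MPV21}; see also the bubble transform \cite{FW16}, and \cite{SL13} for HDG preconditioners with polylogarithmic bounds. Two obstacles arise for HHO. The usual equivalence between its energy and a discrete $H^1$-norm is not uniform in $p$, so the conforming results do not carry over. Moreover, the forms on different levels are not inherited from each other, so each injection can increase the energy.

We overcome both obstacles, on any Lipschitz polytope and with the standard V-cycle. Theorem~\ref{TH:main} gives a contraction number independent of the level and of $p$ in the following situations.
\begin{itemize}[leftmargin=*]
\item The classical HHO method, with a fixed number of smoothing steps and any injection operator that preserves linear finite elements and is bounded uniformly in $p$. We give such an operator of full order. For a second, low-order operator, one smoothing step suffices for every $p\ge1$.
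\item HHO with full gradient reconstruction, LDG-H, RT-H and BDM-H, with the injection operator $I^3_\ell$ of \cite{DHM21,DDKMR} left unchanged. The V$(n,n)$-cycle contracts uniformly for all but finitely many pairs $(n,p)$. Thus a high degree can replace a high number of smoothing steps.
\end{itemize}
The proofs rest on an explicit partition of unity on the skeleton that preserves the degree, and on discrete versions of the classical Rellich identity and Caccioppoli inequality.

One combination is not completely settled: for the classical HHO method with $I^3_\ell$, our proof needs $O(\log^{5/2}p)$ smoothing steps. As in \cite{DDKMR}, the meshes are nested, simplicial and quasi-uniform. In contrast to \cite{DDKMR}, the smoother solves patch problems, whose cost grows with $p$.

Section~\ref{SEC:problem} fixes the notation, and Section~\ref{SEC:methods} presents the methods and our assumptions. Section~\ref{SEC:results} states the algorithm and the results. The abstract analysis is in Section~\ref{SEC:analysis}. Sections~\ref{SEC:verification} and~\ref{SEC:injection} treat the concrete methods and injection operators, and Section~\ref{SEC:conclusions} lists what remains open.

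%======================================================================
\section{Model problem and notation}\label{SEC:problem}
%======================================================================

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a Lipschitz polytope of diameter one. We seek $u\in H^1_0(\Omega)$ with $-\Delta u=f$. The $L^2(X)$ norm and product are $\|\cdot\|_X$ and $(\cdot,\cdot)_X$, and we omit $X=\Omega$.

Regularity is not a hypothesis below. We only use that $\|v\|_{H^{5/4}}\le C\|\Delta v\|_{H^{-3/4}}$ for $v\in H^1_0(\Omega)$, which is true on every bounded Lipschitz domain \cite{JK95}. For $r>0$, let $R_r$ be the orthogonal projection onto the Dirichlet eigenfunctions of $-\Delta$ with eigenvalues at most $r^{-2}$. The spectral theorem and interpolation between $H^{-1}$ and $L^2$ give, for $v\in H^1_0(\Omega)$,
\begin{equation}\label{EQ:R}
\begin{gathered}
 \|\nabla R_rv\|^2=(\nabla v,\nabla R_rv),\qquad \|v-R_rv\|\le r\|\nabla v\|,\\
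 \|R_rv\|_{H^{5/4}}\le Cr^{-1/4}\|\nabla R_rv\|.
\end{gathered}
\end{equation}

Let $(\mesh_\ell)_{\ell\ge0}$ be nested, conforming, uniformly shape-regular simplicial meshes. The cells of $\mesh_\ell$ have diameters comparable to $h_\ell:=\varrho^\ell$ for a fixed $\varrho\in(0,1)$, as in uniform refinement. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for a two-sided bound. Constants may depend on $\Omega$, on the mesh constants, and on parameters declared fixed. They never depend on the level, the degree $p\ge1$, the number of smoothing steps, or the weight $\sigma$ introduced below.

A vertex $z$ has the hat function $\lambda_z$, with support $\omega_z$. The broken gradient is $\nabla_h$, and $\nu$ is the outer normal. Let $\Vc_\ell\subset H^1_0(\Omega)$ be the space of continuous piecewise linear functions. We use the multilevel norm equivalence \cite{Osw94}
\begin{equation}\label{EQ:ML}
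 \|\nabla v\|^2\simeq\min\Big\{\sum_{j=0}^\ell h_j^{-2}\|v_j\|^2 : v=\sum_{j=0}^\ell v_j,\ v_j\in\Vc_j\Big\}\qquad\forall v\in\Vc_\ell .
\end{equation}

%======================================================================
\section{Skeletal methods}\label{SEC:methods}
%======================================================================

The skeletal space $M_\ell$ consists of the functions that are polynomials of degree at most $p$ on each face of $\mesh_\ell$ and vanish on $\partial\Omega$. Its local version is $\PP_p(\dT)$. We denote by $\Pi^k$ the facewise $L^2$-projection onto degree $k$, and put $\Pi=\Pi^p$. Taking traces, we regard $\Vc_\ell$ as a subspace of $M_\ell$.

A method is given by local spaces $V_T$, $W_T$ and a stabilization $s_T$. For $u\in V_T$ and $\mu\in\PP_p(\dT)$, define $G_T(u,\mu)\in W_T$ by
\[
 (G_T(u,\mu),q)_T=-(u,\Div q)_T+(\mu,q\cdot\nu)_\dT\qquad\forall q\in W_T .
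\]
The reconstruction $\theta=\theta_T(u,\mu)\in\PP_{p+1}(T)$ has the same mean as $u$, and $\nabla\theta$ is the $L^2$-projection of $G_T(u,\mu)$ onto $\nabla\PP_{p+1}(T)$. With $\pi$ the $L^2$-projection onto $V_T$, the classical HHO stabilization penalizes
\begin{equation}\label{EQ:xi}
 \xi:=\mu-\Pi(u+\theta-\pi\theta).
\end{equation}
The condensed forms are
\begin{equation}\label{EQ:aT}
 a_T(\mu,\mu)=\min_{u\in V_T}\big\{\|G_T(u,\mu)\|_T^2+s_T(u,\mu)\big\},\qquad a_\ell=\sum_{T\in\mesh_\ell}a_T .
\end{equation}
The unique minimizer is the usual local solver, and $\theta\mu$ denotes the corresponding reconstruction. Clearly $\|\nabla\theta\mu\|_T^2\le a_T(\mu,\mu)$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Method & $V_T$ & $W_T$ & $s_T(u,\mu)$\\
\midrule
HHO & $\PP_p$ or $\PP_{p+1}$ & $\nabla\PP_{p+1}$ & $\sigma\sum_{F\subset\dT}h_F^{-1}\|\xi\|_F^2$,\quad $1\le\sigma\le p+1$\\
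HHO-G & $\PP_p$ or $\PP_{p+1}$ & $\PP_p^d$ & $\sum_{F\subset\dT}h_F^{-1}\|\xi\|_F^2$\\
LDG-H & $\PP_p$ & $\PP_p^d$ & $\tau_\ell\|u-\mu\|_\dT^2$,\quad $0<\tau_\ell\lesssim h_\ell^{-1}$\\
RT-H & $\PP_p$ & $RT_p=\PP_p^d+x\PP_p$ & $0$\\
BDM-H & $\PP_{p-1}$ & $\PP_p^d$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The methods considered; $h_F$ is the diameter of the face $F$.}\label{TAB}
\end{table}

\begin{remark}[Choices of methods]
In Table~\ref{TAB}, the first row with $V_T=\PP_p$ and $\sigma=1$ is the classical HHO method used in \cite{DDKMR}. The choice $V_T=\PP_{p+1}$ is the mixed-order variant. HHO-G is the variant with full gradient reconstruction \cite[Ch.~4]{DD20}. We call the last four rows \emph{full-gradient methods}.
\end{remark}

\subsection{Norms and operators}
For $\mu\in M_\ell$ and a length $H>0$, set
\[
 \en\mu^2=a_\ell(\mu,\mu),\qquad \|\mu\|_\ell^2=h_\ell\sum_{T\in\mesh_\ell}\|\mu\|_\dT^2,\qquad \tn\mu_H^2=\en\mu^2+H^{-2}\|\mu\|_\ell^2 .
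\]
The operator $A_\ell$ represents $a_\ell$ in the product belonging to $\|\cdot\|_\ell$. A star denotes the adjoint with respect to the energy products. For each vertex $z$, including those on $\partial\Omega$, let $M_z\subset M_\ell$ consist of the functions that vanish on all faces not containing $z$. The $a_\ell$-orthogonal projections onto $M_z$ and $\Vc_\ell$ are $P_z$ and $\Pc_\ell$.

Let $\theta^0\mu$ be the piecewise linear function with the same face means as $\mu$. Averaging its values at each interior vertex defines $J_\ell\mu\in\Vc_\ell$. The operator $J_\ell$ is the identity on $\Vc_\ell$.

\subsection{Assumptions on the method}
The abstract theory uses three properties.
\begin{itemize}[leftmargin=*]
\item Linear consistency: for $w\in\PP_1(T)$ and $\mu\in\PP_p(\dT)$,
\begin{equation}\label{H1}\tag{H1}
 a_T(w,\mu)=(\partial_\nu w,\mu)_\dT .
\end{equation}
\item A local Poincar\'e inequality: for $\mu\in\PP_p(\dT)$,
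\begin{equation}\label{H2}\tag{H2}
 \min_{c\in\mathbb R}\|\mu-c\|_\dT^2\lesssim h_\ell\,a_T(\mu,\mu).
\end{equation}
\item Stable localization: each $\mu\in M_\ell$ is a sum of functions $\mu_z\in M_z$ with
\begin{equation}\label{H3}\tag{H3}
 \sum_z\en{\mu_z}^2\lesssim\tn\mu_{h_\ell}^2 .
\end{equation}
\end{itemize}
No inverse inequality is assumed, since it cannot hold uniformly in $p$. By \eqref{H1}, $a_\ell(w,\mu)=(\nabla w,\nabla_h\theta^0\mu)$ for $w\in\Vc_\ell$, and in particular $\en w=\|\nabla w\|$. By \eqref{H2}, differences of face means within a cell are controlled by the energy, and the usual estimate for nodal averaging gives
\begin{equation}\label{EQ:J}
 \|\nabla_h\theta^0\mu\|+\|\nabla J_\ell\mu\|+\tn{\mu-J_\ell\mu}_{h_\ell}\lesssim\en\mu .
\end{equation}

\subsection{Assumptions on the injection}
The injection $I_\ell\colon M_{\ell-1}\to M_\ell$ is linear and satisfies, with a constant $C_I\ge1$ independent of $\ell$,
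\begin{align}
 I_\ell w&=w&&\forall w\in\Vc_{\ell-1},\tag{I1}\label{I1}\\
 \tn{I_\ell\mu}_{h_\ell}&\le C_I\tn\mu_{h_{\ell-1}}&&\forall\mu\in M_{\ell-1}.\tag{I2}\label{I2}
\end{align}
For fixed $p$, these are the assumptions (IA2) and (IA1) of \cite{DDKMR}. Dependence on $C_I$ is always displayed. We study three operators, continuing the numbering of \cite{DDKMR}.
\begin{itemize}[leftmargin=*]
\item On an interior fine face, $I^3_\ell\mu$ is $\Pi$ applied to the average of the two traces of $\theta\mu$. This operator comes from \cite{DHM21} and is the most robust one in the experiments of \cite{DDKMR}.
\item $I^4_\ell\mu=\Pi\sum_z\lambda_z\theta_z$, with the sum over the vertices of $\mesh_{\ell-1}$. Here $\theta_z$ minimizes $\|\nabla_h(\theta_z-\theta\mu)\|_{\omega_z}^2+h_{\ell-1}^{-2}\|\theta_z-\theta\mu\|_{\omega_z}^2$ among the restrictions to $\omega_z$ of the functions in $H^1_0(\Omega)$ that are piecewise of degree $p+1$ on $\mesh_{\ell-1}$. This is a variant of the potential reconstruction of \cite{EV20}. If $\theta\mu\in H^1_0(\Omega)$, then $I^4_\ell\mu=I^3_\ell\mu$.
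\item $I^5_\ell\mu=w^m\in\Vc_{\ell-1}$ for an integer $m\ge1$, where $w^0=J_{\ell-1}\mu$ and, at interior vertices,
\[
 w^{i}(z)=w^{i-1}(z)+\omega h_{\ell-1}^{2-d}\,a_{\ell-1}(\mu-w^{i-1},\lambda_z).
\]
The fixed number $\omega>0$ is so small that the matrices $\big(\omega h_{\ell-1}^{2-d}(\nabla\lambda_z,\nabla\lambda_{z'})\big)_{z,z'}$ have their spectra in $[0,1]$. The stencil has $O(m)$ layers. The construction is in the spirit of prolongator smoothing \cite{VMB96}.
\end{itemize}

%======================================================================
\section{Multigrid algorithm and convergence results}\label{SEC:results}
%======================================================================

\subsection{The algorithm}
Divide the vertices of each mesh into a fixed number $N$ of colors, such that the vertices of any cell have different colors. Shape regularity makes this possible. A forward Gauss--Seidel sweep solves the residual equation in each $M_z$, color by color. Its error propagation operator is
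\[
 K=(1-P^N)\cdots(1-P^1),\qquad P^c=\sum_{z\text{ of color }c}P_z ,
\]
and that of the backward sweep is $K^*$. Each $P^c$ is an orthogonal projection.

Let $B_0=A_0^{-1}$. For $\ell\ge1$, the operator $B_\ell$ starts from zero and performs
\begin{enumerate}
\item $n_\ell\ge1$ sweeps, alternately forward and backward;
\item a coarse correction with $B_{\ell-1}$, using $I_\ell$ and its transpose;
\item the adjoints of the sweeps of the first step, in reverse order.
\end{enumerate}
With $S_\ell=\cdots KK^*K$ ($n_\ell$ factors), this means
\begin{equation}\label{EQ:recursion}
 1-B_\ell A_\ell=S_\ell^*\,(1-I_\ell B_{\ell-1}A_{\ell-1}I_\ell^*)\,S_\ell .
\end{equation}
We always assume $\rho_1n_\ell\le n_{\ell-1}\le\rho_2n_\ell$ with fixed $1\le\rho_1\le\rho_2$. The standard V-cycle has $n_\ell=n$, and the variable V-cycle has $\rho_1>1$.

\subsection{Main results}

\begin{theorem}[Standard V-cycle]\label{TH:main}
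Consider a method of Table~\ref{TAB}. There are $\delta<1$ and integers $n_0,m_0,p_0$, all independent of $\ell$, $p$ and $\sigma$, such that
\[
 |a_\ell(\mu-B_\ell A_\ell\mu,\mu)|\le\delta\,a_\ell(\mu,\mu)\qquad\forall\ell\ge0,\ \mu\in M_\ell
\]
holds for the standard V-cycle in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The injection satisfies \eqref{I1} and \eqref{I2}, and $n\ge n_0C_I^{5/2}$. This includes $I^4_\ell$ with $n\ge n_0$, and $I^3_\ell$ with $n\ge n_0\log^{5/2}(p+2)$.
\item The injection is $I^5_\ell$ with $m\ge m_0$. Here $n\ge1$ and $p\ge1$ are arbitrary.
\item The method is a full-gradient method, the injection is $I^3_\ell$, and $n\ge n_0$ or $p\ge p_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Variable V-cycle]\label{TH:variable}
Consider a method of Table~\ref{TAB} and assume \eqref{I1}, \eqref{I2}. For all $\ell$ and $p$, and any number of sweeps on the finest level, the variable V-cycle satisfies
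\[
 \eta_0\,a_\ell(\mu,\mu)\le a_\ell(B_\ell A_\ell\mu,\mu)\le\eta_1\,a_\ell(\mu,\mu)\qquad\forall\mu\in M_\ell
\]
with $\eta_0\gtrsim1$ and $\log\eta_1\lesssim\log^2(2C_I)$. We have $\eta_1\lesssim1$ for $I^4_\ell$, and also for $I^3_\ell$ if the method is a full-gradient method.
\end{theorem}

Both results follow from a statement that reduces the V-cycle to two levels. The \emph{defect} $\varepsilon_k$ is the smallest nonnegative number with
\begin{equation}\label{EQ:defect}
 \en{I_k^*S_ke}\le\en{S_ke}+\varepsilon_k\en e\qquad\forall e\in M_k .
\end{equation}
It vanishes if $I_k$ does not increase the energy, which is the favorable case in \cite{BPX91}.

\begin{theorem}\label{TH:abstract}
Assume \eqref{H1}--\eqref{H3}, \eqref{I1} and \eqref{I2}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spectrum of $B_\ell A_\ell$ lies in $\big[c_0,\prod_{k=1}^\ell(1+\varepsilon_k)^2\big]$ with $c_0\gtrsim1$.
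\item There is a constant $\varepsilon_*\in(0,\frac12]$ such that, if $0<\varepsilon\le\varepsilon_*$ and $\varepsilon_k\le\varepsilon$ for all $k$, the spectrum is bounded by $1+C\varepsilon\log^2(C_I/\varepsilon)$.
\item $\varepsilon_k\lesssim n_k^{-1/10}+C_In_k^{-1/2}$.
\end{enumerate}
\end{theorem}

%======================================================================
\section{Convergence analysis}\label{SEC:analysis}
%======================================================================

This section proves Theorem~\ref{TH:abstract}, whose assumptions are in force. Put $H_k=\sqrt{n_k}\,h_k$, the length up to which the smoother acts. Then $1\lesssim H_k/H_{k-1}\le\varrho$. Hence all kernels below have row and column sums controlled by geometric series, and we bound them in $\ell^2$ by Schur's test.

\subsection{The smoother and the linear subspaces}

\begin{lemma}\label{LEM:smoother}
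Let $e,\eta\in M_k$, $s=S_ke$ and $D^2=\en e^2-\en s^2$. Then
\[
 |a_k(s,\eta)|\lesssim n_k^{-1/2}D\,\tn\eta_{h_k},\qquad \tn{e-s}_{H_k}\lesssim D,\qquad |a_k(e,\eta)|\lesssim D\,\tn\eta_{H_k}.
\]
In particular, $\en{S_k^*\eta}\lesssim n_k^{-1/2}\tn\eta_{h_k}$.
\end{lemma}
\begin{proof}
One sweep maps $x$ to $x'=x-\sum_zw_z$, where $w_z\in M_z$ and $b^2:=\sum_z\en{w_z}^2=\en x^2-\en{x'}^2$. Since $w_z$ vanishes on a face of each cell, \eqref{H2} and finite overlap give $\tn{x-x'}_{h_k}\lesssim b$. Decompose $\eta$ by \eqref{H3}. The iterate is orthogonal to $M_z$ right after the step at $z$, so $a_k(x',\eta_z)=-\sum a_k(w_{z'},\eta_z)$, summed over the later neighbors $z'$ of $z$. Thus $|a_k(x',\eta)|\lesssim b\,\tn\eta_{h_k}$.

For the $i$-th sweep, $b_i^2=a_k((K^*K)^{i-1}(1-K^*K)e,e)$. These numbers are nonincreasing and sum to $D^2$. So $b_{n_k}\le n_k^{-1/2}D$, which proves the first estimate. Also $\tn{e-s}_{h_k}\lesssim\sum_ib_i\le n_k^{1/2}D$, and therefore $\en{e-s}^2=D^2-2a_k(s,e-s)\lesssim D^2$. These two bounds give the second estimate. The third follows from $e=s+(e-s)$.
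\end{proof}

The next lemma adapts two standard tools of multilevel theory to the skeleton.

\begin{lemma}\label{LEM:linear}
Let $\eta\in M_k$ and $H\ge h_k$. For $w\in\Vc_j$ with $j\le k$,
\begin{equation}\label{EQ:SCS}
 |a_k(w,\eta)|\lesssim(H/h_j)^{1/2}\|\nabla w\|\,\tn\eta_H .
\end{equation}
Moreover, there is a possibly empty sum $v=\sum_{h_j\ge H}v_j$, with $v_j\in\Vc_j$, such that
\begin{equation}\label{EQ:coarse}
 \sum_jh_j^{-2}\|v_j\|^2+\|\nabla v\|^2+\tn{\eta-v}_H^2\lesssim\en\eta^2 .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{EQ:SCS} we may assume $H\le h_j$. By \eqref{H1}, $a_k(w,\eta)=\sum_{T\in\mesh_j}(\partial_\nu w,\eta)_\dT$. The trace inequality and \eqref{EQ:J} give
\[
 \sum_{T\in\mesh_j}\|\eta\|_\dT^2\lesssim h_k^{-1}\|\eta-J_k\eta\|_k^2+H^{-1}\|J_k\eta\|^2+H\|\nabla J_k\eta\|^2\lesssim H\,\tn\eta_H^2 ,
\]
and $\|\partial_\nu w\|_\dT\lesssim h_j^{-1/2}\|\nabla w\|_T$ proves \eqref{EQ:SCS}. For \eqref{EQ:coarse}, decompose $J_k\eta$ by \eqref{EQ:ML} and keep the terms with $h_j\ge H$. The other terms have total $L^2$-norm $\lesssim H\en\eta$, and \eqref{EQ:ML} also bounds $\|\nabla v\|$.
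\end{proof}

\subsection{Proof of Theorem~\ref{TH:abstract}(i)}
Let $\ell\ge1$ and $e\in M_\ell$ with $\en e=1$. Define
\[
 e_\ell=e,\qquad s_k=S_ke_k,\qquad e_{k-1}=I_k^*s_k,\qquad D_k^2=\en{e_k}^2-\en{s_k}^2
\]
for $k=\ell,\dots,1$, and $D_0=\en{e_0}$. By \eqref{EQ:recursion},
\begin{equation}\label{EQ:Sigma}
 \Sigma:=a_\ell(B_\ell A_\ell e,e)=\sum_{k=0}^\ell D_k^2=1+\sum_{k=1}^\ell\big(\en{e_{k-1}}^2-\en{s_k}^2\big).
\end{equation}
Since $D_k^2+\en{e_{k-1}}^2\le(1+\varepsilon_k)^2\en{e_k}^2$, the upper bound follows by induction.

By \eqref{I1}, $a_{k-1}(e_{k-1},w)=a_k(s_k,w)$ for $w\in\Vc_{k-1}$. Hence
\begin{equation}\label{EQ:telescope}
 a_\ell(e,w)=a_k(e_k,w)+\sum_{i=k+1}^\ell a_i(e_i-s_i,w)\qquad\forall w\in\Vc_k .
\end{equation}
Apply \eqref{EQ:coarse} to $e$ with $H=H_\ell$. For $h_j\ge H_\ell$, let $k\ge1$ be the first level with $H_k\le h_j$. Then $k\ge j$ and $H_k\simeq h_j$. So \eqref{EQ:telescope}, Lemma~\ref{LEM:smoother} and \eqref{EQ:SCS} yield
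\[
 |a_\ell(e,v_j)|\lesssim h_j^{-1}\|v_j\|\sum_{i:\,H_i\le h_j}(H_i/h_j)^{1/2}D_i .
\]
Also $|a_\ell(e,e-v)|\lesssim D_\ell$. Summation gives $1=a_\ell(e,e)\lesssim\Sigma^{1/2}$.\qed

\subsection{Proof of Theorem~\ref{TH:abstract}(ii)}
We keep the notation and bound the last sum in \eqref{EQ:Sigma}. The point is that the defect on level $k$ only affects components of $e_k$ whose length scale is not much larger than $H_k$.

\emph{Step 1: the coarse part of $e_k$.} Let $\Lambda=(C_I/\varepsilon)^2\ge4$. Decompose $u=\Pc_\ell e=\sum_ju_j$ by \eqref{EQ:ML}, so that the numbers $\alpha_j=h_j^{-1}\|u_j\|$ satisfy $\sum_j\alpha_j^2\lesssim1$. Set
\[
 w_k=\sum_{h_j\ge\Lambda H_k}u_j\in\Vc_{k-1},\qquad \beta_k=\sum_{h_j\ge\Lambda H_k}(H_k/h_j)^{1/2}\alpha_j .
\]
Then $\sum_k\beta_k^2\lesssim\Lambda^{-1}$. By \eqref{EQ:SCS}, for $\eta\in M_k$ and $\mu\in M_{k-1}$,
\begin{equation}\label{EQ:wk}
 |a_k(w_k,\eta)|\lesssim\beta_k\tn\eta_{H_k},\qquad |a_{k-1}(w_k,\mu)|\lesssim\beta_k\tn\mu_{h_{k-1}} .
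\end{equation}
Let $D^2=\en{w_k}^2-\en{S_kw_k}^2$. Lemma~\ref{LEM:smoother} gives $D^2\le2a_k(w_k,w_k-S_kw_k)\lesssim\beta_kD$, and thus $\en{w_k-S_kw_k}\lesssim\beta_k$. Next, the functional $\mu\mapsto a_k(w_k,I_k\mu)-a_{k-1}(w_k,\mu)$ vanishes on $\Vc_{k-1}$. Replacing $\mu$ by $\mu-J_{k-1}\mu$ and using \eqref{EQ:J}, \eqref{I2} and \eqref{EQ:wk}, we get $\en{I_k^*w_k-w_k}\lesssim C_I\beta_k$. The same splitting of $\mu$ shows $\en{I_k\mu}\lesssim C_I\en\mu$. Altogether,
\begin{equation}\label{EQ:fixed}
 \en{S_kw_k-w_k}+\en{I_k^*S_kw_k-w_k}\lesssim C_I\beta_k .
\end{equation}

\emph{Step 2: the remainder $f_k=e_k-w_k$.} Let $\eta\in M_k$ with $\en\eta=1$, and take $v$ from \eqref{EQ:coarse} with $H=H_k$. By \eqref{EQ:telescope},
\[
 a_k(f_k,\eta)=a_k(e_k-w_k,\eta-v)+(\nabla(u-w_k),\nabla v)-\sum_{i>k}a_i(e_i-s_i,v).
\]
The function $v$ is piecewise linear on a mesh of size at least $H_k$. Thus Lemma~\ref{LEM:smoother}, \eqref{EQ:wk} and \eqref{EQ:SCS} give
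\[
 \en{f_k}\lesssim D_k+\beta_k+\sum_{h_j<\Lambda H_k}\min\{1,h_j/H_k\}^{1/2}\alpha_j+\sum_{i>k}(H_i/H_k)^{1/2}D_i .
\]
The kernel of the first sum has row and column sums $\lesssim\log\Lambda$. Therefore
\begin{equation}\label{EQ:fk}
 \sum_k\en{f_k}^2\lesssim\Sigma+\log^2\Lambda .
\end{equation}

\emph{Step 3: conclusion.} Since $a_{k-1}(e_{k-1},w_k)=a_k(s_k,w_k)$,
\[
 \en{e_{k-1}}^2-\en{s_k}^2=\en{e_{k-1}-w_k}^2-\en{s_k-w_k}^2 .
\]
By \eqref{EQ:fixed}, the two functions on the right differ from $I_k^*S_kf_k$ and $S_kf_k$, respectively, by $O(C_I\beta_k)$ in energy. So \eqref{EQ:defect} implies
\[
 \en{e_{k-1}}^2-\en{s_k}^2\lesssim(\varepsilon\en{f_k}+C_I\beta_k)(\en{f_k}+C_I\beta_k)\lesssim\varepsilon\en{f_k}^2+\varepsilon^{-1}C_I^2\beta_k^2 .
\]
With \eqref{EQ:Sigma} and \eqref{EQ:fk}, we obtain $\Sigma-1\le C\varepsilon(\Sigma+\log^2\Lambda)$. This is the claim if $C\varepsilon_*\le\frac12$.\qed

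\subsection{Proof of Theorem~\ref{TH:abstract}(iii)}
We bound defects by the following criterion. Suppose that for every $\mu\in M_{k-1}$ with $\en\mu=1$ there is a splitting
\begin{equation}\label{EQ:criterion}
 I_k\mu=\eta'+\eta'',\qquad \en{\eta'}\le1+\varepsilon,\qquad \en{S_k^*\eta''}\le\varepsilon .
\end{equation}
Then $a_k(S_ke,I_k\mu)\le\en{S_ke}+2\varepsilon\en e$, and so $\varepsilon_k\le2\varepsilon$.

\begin{lemma}\label{LEM:split}
Let $\mu\in M_\ell$ with $\en\mu=1$, and let $t\ge1$. Then $J_\ell\mu-\Pc_\ell\mu=y_1+y_2$ with $y_1,y_2\in\Vc_\ell$, $\|\nabla y_1\|\lesssim t^{-1/4}$ and $\tn{y_2}_{h_\ell}\lesssim t$.
\end{lemma}
\begin{proof}
We omit the index $\ell$. Let $q\in H^1(\Omega)^d$ have cell means $\bar q_T$. Since $\mu-J\mu$ is single-valued and vanishes on $\partial\Omega$,
\[
 |(\nabla_h\theta^0\mu-\nabla J\mu,q)|=\Big|\sum_T(\mu-J\mu,(\bar q_T-q)\cdot\nu)_\dT\Big|\lesssim h\|\nabla q\| .
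\]
The left side is also $\lesssim\|q\|$, hence $\lesssim h^{1/4}\|q\|_{H^{1/4}}$ by interpolation. Put $y=J\mu-\Pc\mu$ and $v=R_{th}y$. Let $y_1\in\Vc_\ell$ be the Scott--Zhang interpolant \cite{SZ90} of $v$. The field $\nabla_h\theta^0\mu-\nabla\Pc\mu$ is orthogonal to $\nabla\Vc_\ell$, so \eqref{EQ:R} gives
\begin{align*}
 \|\nabla v\|^2&=(\nabla J\mu-\nabla_h\theta^0\mu,\nabla v)+(\nabla_h\theta^0\mu-\nabla\Pc\mu,\nabla(v-y_1))\\
 &\lesssim h^{1/4}\|v\|_{H^{5/4}}\lesssim t^{-1/4}\|\nabla v\| .
\end{align*}
Thus $\|\nabla y_1\|\lesssim t^{-1/4}$. Finally, $\|y-y_1\|\le\|y-v\|+\|v-y_1\|\lesssim th$.
\end{proof}

For $\mu\in M_{k-1}$ with $\en\mu=1$, use \eqref{I1} and Lemma~\ref{LEM:split} to split $I_k\mu$ into
\[
 \eta'=\Pc_{k-1}\mu+y_1,\qquad\eta''=y_2+I_k(\mu-J_{k-1}\mu).
\]
Then $\en{\eta'}\le1+Ct^{-1/4}$, and Lemma~\ref{LEM:smoother} gives $\en{S_k^*\eta''}\lesssim n_k^{-1/2}(t+C_I)$. The choice $t=n_k^{2/5}$ proves (iii).\qed

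%======================================================================
\section{Verification of the assumptions}\label{SEC:verification}
%======================================================================

We prove \eqref{H1}--\eqref{H3} for all methods of Table~\ref{TAB}. The arguments concern a single cell $T$, which we scale to unit size.

\subsection{Preliminaries}

\subsubsection{Polynomial inequalities}
We use the trace inequality $\|v\|_\dT^2\lesssim\|v\|_T\|v\|_{H^1(T)}$ and the $H^2$-regularity of the Dirichlet and Neumann problems on the convex set $T$. Let $k\ge1$, and let $S$ be $T$ or one of its faces. The following facts are known.
\begin{itemize}[leftmargin=*]
\item Inverse estimates \cite{Sch98}: for $v\in\PP_k$,
\begin{equation}\label{EQ:inverse}
 \|v\|_\dT\lesssim k\|v\|_T,\qquad\|\nabla_Sv\|_S\lesssim k^2\|v\|_S .
\end{equation}
\item Approximation \cite{BS87}: for $v\in H^s(T)$, $s\in\{1,2\}$, there is $\hat v\in\PP_k$ with
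\begin{equation}\label{EQ:approx}
 \|v-\hat v\|_{H^r(T)}\lesssim k^{r-s}\|v\|_{H^s(T)},\qquad r=0,\dots,s .
\end{equation}
\item The $L^2(T)$-projection $\pi^k$ onto $\PP_k$ satisfies \cite{MW14}
\begin{equation}\label{EQ:MW}
 \|v-\Pi^kv\|_\dT\le\|v-\pi^kv\|_\dT\lesssim k^{-1/2}\|\nabla v\|_T\qquad\forall v\in H^1(T).
\end{equation}
\item Bernstein's inequality \cite{BS00}: with the sum over the edges $[z,z']$ of $S$,
\begin{equation}\label{EQ:Bernstein0}
 \sum_{[z,z']}\big\|\sqrt{\lambda_z\lambda_{z'}}\,(z'-z)\cdot\nabla v\big\|_S^2\le k(k+\dim S)\|v\|_S^2\qquad\forall v\in\PP_k .
\end{equation}
\end{itemize}
Rellich's multiplier preserves polynomial degrees. This has two consequences.

\begin{lemma}[Discrete Rellich estimates]\label{LEM:Rellich}
\textup{(a)} If $y\in\PP_{k+1}$ is orthogonal to $\PP_k$ in $L^2(T)$, then $\|y\|_\dT\lesssim k^{1/2}\|y\|_T$.

\textup{(b)} If $y\in\PP_k$ and $(\nabla y,\nabla v)_T=(f,v)_T+(g,v)_\dT$ for all $v\in\PP_k$, then
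\[
 \|\nabla y\|_\dT^2\lesssim\|g\|_\dT^2+\|f\|_T\|\nabla y\|_T+\|\nabla y\|_T^2 .
\]
\end{lemma}
\begin{proof}
Place the origin at the incenter, so that $x\cdot\nu\simeq1$ on $\dT$. In (a), $x\cdot\nabla y-(k+1)y\in\PP_k$. Hence $\int_\dT(x\cdot\nu)y^2=\int_T\Div(xy^2)=(d+2k+2)\|y\|_T^2$. In (b), test with $v=x\cdot\nabla y\in\PP_k$ and use
\[
 (\nabla y,\nabla v)_T=\tfrac12\int_\dT(x\cdot\nu)|\nabla y|^2+(1-\tfrac d2)\|\nabla y\|_T^2 .\qedhere
\]
\end{proof}

\subsubsection{A partition of unity on the skeleton}
For a vertex $z$, write $\lambda=\lambda_z$ and
\[
 Ev=(x-z)\cdot\nabla v,\qquad Zv=\lambda v+\frac{\lambda Ev}{p+d},\qquad\chi_z\mu=\Pi Z\mu .
\]
On faces containing $z$, the derivative $E$ is tangential. On the other faces, $\lambda=0$ and $Z=0$. So $Z$ commutes with traces, and $\chi_z\colon M_\ell\to M_z$ is well defined and acts face by face. From $\sum_z\lambda_z=1$ and $\sum_z\lambda_z(x-z)=0$ we get
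\begin{equation}\label{EQ:PU}
 \sum_z\chi_z\mu=\mu .
\end{equation}
Let $S\ni z$ be a cell or a face. Since $x-z=\sum_{z'}\lambda_{z'}(z'-z)$, \eqref{EQ:Bernstein0} implies
\begin{equation}\label{EQ:Bernstein}
 \|\sqrt\lambda\,Ev\|_S\lesssim p\|v\|_S\qquad\forall v\in\PP_{p+1}.
\end{equation}
The field $\lambda(x-z)$ is tangent to $\partial S$, and $E\lambda=\lambda-1$. Thus, for polynomials $v$, $g$,
\begin{equation}\label{EQ:parts}
 (\lambda Ev,g)_S=-\big(v,\lambda Eg+((1+\dim S)\lambda-1)g\big)_S .
\end{equation}

\begin{lemma}\label{LEM:Z}
Let $z$ be a vertex of $T$. For $v\in\PP_{p+1}$,
\begin{equation}\label{EQ:Zbound}
 \|Zv\|_S\lesssim\|v\|_S,\qquad\|\nabla Zv\|_T\lesssim\|v\|_{H^1(T)},\qquad\chi_z\Pi v=\Pi Zv .
\end{equation}
For $q\in\PP_p^d$, the field
\[
 \tilde q=\frac{\lambda(pq-Eq)+q+(x-z)\,\nabla\lambda\cdot q}{p+d}
\]
belongs to $RT_p$. For all $\mu\in\PP_p(\dT)$ and all polynomials $u$,
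\begin{equation}\label{EQ:adjoint}
 (\chi_z\mu,q\cdot\nu)_\dT=(\mu,\tilde q\cdot\nu)_\dT,\qquad(Zu,\Div q)_T=(u,\Div\tilde q-\nabla\lambda\cdot q)_T .
\end{equation}
\end{lemma}
\begin{proof}
The two bounds follow from \eqref{EQ:Bernstein} and
\[
 \nabla Zv=Z\nabla v+v\nabla\lambda+(p+d)^{-1}(\lambda\nabla v+Ev\,\nabla\lambda).
\]
By \eqref{EQ:parts}, the $L^2$-adjoint of $(p+d)Z$ is $\lambda(p-E)+1$ on a face containing $z$, and $\lambda(p-1-E)+1$ on $T$. By Euler's identity, $p-E$ maps $\PP_p$ to $\PP_{p-1}$. So the adjoint on a face preserves $\PP_p$, which means $\Pi Z\Pi=\Pi Z$. For the same reason $\tilde q\in RT_p$.

On the faces containing $z$ we have $(x-z)\cdot\nu=0$, and the first identity in \eqref{EQ:adjoint} follows there. On the opposite face, $\lambda=0$ and $((x-z)\cdot\nu)\nabla\lambda=-\nu$, so $\tilde q\cdot\nu=0$. The second identity follows from
\[
 (p+d)\Div\tilde q=\big(\lambda(p-1-E)+1\big)\Div q+(p-E)\nabla\lambda\cdot q+(d+E)\nabla\lambda\cdot q .\qedhere
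\]
\end{proof}

By \eqref{EQ:PU} and scaling, \eqref{H3} follows from the local estimate
\begin{equation}\label{EQ:goal}
 a_T(\chi_z\mu,\chi_z\mu)\lesssim a_T(\mu,\mu)+\|\mu\|_\dT^2 .
\end{equation}
Likewise, \eqref{H2} follows from the Poincar\'e inequality for $\theta\mu$ and
\begin{equation}\label{EQ:theta}
 \|\theta\mu-\mu\|_\dT^2\lesssim a_T(\mu,\mu).
\end{equation}

\subsection{Verification of \eqref{H1} and two upper bounds}
For $v\in H^1(T)$, consider the pair $(\pi v,\Pi v)$. Its discrete gradient is the projection of $\nabla v$ onto $W_T$, and its reconstruction $\theta$ is the elliptic projection of $v$. Hence $\xi=\Pi(1-\pi)(v-\theta)$, while LDG-H penalizes $\Pi(1-\pi)v$. By \eqref{EQ:MW}, with $\sigma=1$ for the full-gradient methods,
\begin{equation}\label{EQ:stab}
 s_T(\pi v,\Pi v)\lesssim\sigma p^{-1}\|\nabla v\|_T^2 .
\end{equation}
If $v=w\in\PP_1$, the stabilization vanishes. The uncondensed product of $(\pi w,w)$ with any $(u,\mu)$ is then $(\nabla w,G_T(u,\mu))_T=(\partial_\nu w,\mu)_\dT$, which does not depend on $u$. So $\pi w$ is the minimizer in \eqref{EQ:aT}, $\theta w=w$, and \eqref{H1} holds.

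We also have
\begin{equation}\label{EQ:upper}
 a_T(\Pi v,\Pi v)\lesssim\|\nabla v\|_T^2,\qquad a_T(\mu,\mu)\lesssim p^2\|\mu\|_\dT^2 .
\end{equation}
The first bound follows from \eqref{EQ:stab}. For the second, take $u=0$ in \eqref{EQ:aT}. Then $\|G_T(0,\mu)\|_T\lesssim p\|\mu\|_\dT$ by \eqref{EQ:inverse}, and $\|\xi\|_\dT\lesssim p^{1/2}\|\mu\|_\dT$ by \eqref{EQ:MW}.

\subsection{Verification of \eqref{H2} and \eqref{H3} for HHO}
Let $V_T=\PP_k$ with $k\in\{p,p+1\}$. Given $\mu$, let $u$ be the minimizer in \eqref{EQ:aT} and set
\[
 \theta=\theta\mu,\qquad\varphi=u-\pi\theta,\qquad\zeta=\mu-\Pi\theta,\qquad\text{so that}\quad\xi=\zeta-\Pi\varphi .
\]
Define, for vector fields $q$,
\[
 \mathcal G(q)=-(\varphi,\Div q)_T+(\zeta,q\cdot\nu)_\dT=(\nabla\varphi,q)_T+(\zeta-\varphi,q\cdot\nu)_\dT .
\]
By the definition of $\theta$, the function $\varphi$ has mean zero and $\mathcal G$ vanishes on $\nabla\PP_{p+1}$. The latter means
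\begin{equation}\label{EQ:phi}
 (\nabla\varphi,\nabla w)_T=-(\xi,\partial_\nu w)_\dT\qquad\forall w\in\PP_{p+1}.
\end{equation}
Although the stabilization only sees the difference of $\zeta$ and $\varphi$, it controls each of them.

\begin{lemma}\label{LEM:HHO}
$\|\zeta\|_\dT+\|\varphi\|_\dT+p^{1/2}\|\varphi\|_T+p^{-1}\|\nabla\varphi\|_T\lesssim\|\xi\|_\dT$.
\end{lemma}
\begin{proof}
The choice $w=\varphi$ in \eqref{EQ:phi} and \eqref{EQ:inverse} bound the last term.

Next, let $g=\varphi|_\dT$ and $f=-|T|^{-1}\int_\dT g$. Let $y\in\PP_k$ solve the problem in Lemma~\ref{LEM:Rellich}(b). Then $\|\nabla y\|_T\lesssim\|g\|_\dT$, and the lemma gives $\|\nabla y\|_\dT\lesssim\|g\|_\dT$. Thus
\[
 \|\varphi\|_\dT^2=(\nabla y,\nabla\varphi)_T=-(\xi,\partial_\nu y)_\dT\lesssim\|\xi\|_\dT\|\varphi\|_\dT .
\]
This bounds the second term, and hence the first.

Finally, let $-\Delta\psi=\varphi$ in $T$ and $\partial_\nu\psi=0$, with $\|\psi\|_{H^2(T)}\lesssim\|\varphi\|_T$. Take $\hat\psi\in\PP_k$ from \eqref{EQ:approx}, and let $y\in\PP_k$ be the elliptic projection of $\psi-\hat\psi$. Lemma~\ref{LEM:Rellich}(b) applies with $f=-\Delta(\psi-\hat\psi)$ and $g=\partial_\nu(\psi-\hat\psi)=-\partial_\nu\hat\psi$, where
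\[
 \|f\|_T+p^{1/2}\|g\|_\dT+p\|\nabla y\|_T\lesssim\|\varphi\|_T .
\]
It yields $\|\nabla y\|_\dT\lesssim p^{-1/2}\|\varphi\|_T$. By \eqref{EQ:phi},
\[
 \|\varphi\|_T^2=(\nabla(\hat\psi+y),\nabla\varphi)_T=(\xi,g-\partial_\nu y)_\dT\lesssim p^{-1/2}\|\xi\|_\dT\|\varphi\|_T .\qedhere
\]
\end{proof}

Since $\theta-\mu=(\theta-\Pi\theta)-\zeta$ and $\sigma\ge1$, this proves \eqref{EQ:theta}.

\begin{proof}[Proof of \eqref{EQ:goal} for HHO]
By \eqref{EQ:Zbound}, $\chi_z\mu=\Pi Z\theta+\chi_z\zeta$. By \eqref{EQ:upper}, \eqref{EQ:Zbound} and \eqref{EQ:theta}, the energy of the first term is $\lesssim\|\theta\|_{H^1(T)}^2\lesssim a_T(\mu,\mu)+\|\mu\|_\dT^2$.

For the second term, use $u'=\pi Z\varphi$ as a competitor in \eqref{EQ:aT}, and let $\theta'=\theta_T(u',\chi_z\zeta)$. Let $w\in\PP_{p+1}$ have mean zero, and put $q=\nabla w$. By \eqref{EQ:adjoint},
\[
 (\nabla\theta',q)_T=\mathcal G(\tilde q)+(\varphi,\nabla\lambda\cdot q)_T .
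\]
The field $\tilde q$ is close to a gradient. Indeed, $w'=\lambda((p+1)w-Ew)/(p+d)$ lies in $\PP_{p+1}$, and $\tilde q=\nabla w'+q_1+q_2$ with
\[
 q_1=\frac{q+(\nabla\lambda\cdot q)(x-z)+((x-z)\cdot q)\nabla\lambda}{p+d},\qquad q_2=-\frac{p+1}{p+d}\,w\nabla\lambda .
\]
We have $\mathcal G(\nabla w')=0$. Lemma~\ref{LEM:HHO}, \eqref{EQ:inverse} and the two expressions for $\mathcal G$ give
\[
 |\mathcal G(q_1)|\lesssim p\|\xi\|_\dT\|q_1\|_T,\qquad|\mathcal G(q_2)|\lesssim\|\xi\|_\dT\|w\|_{H^1(T)} .
\]
Both are $\lesssim\|\xi\|_\dT\|q\|_T$, so $\|\nabla\theta'\|_T\lesssim\|\xi\|_\dT$.

It remains to bound the stabilization, that is, $\xi'=\chi_z\zeta-\Pi(u'+\theta'-\pi\theta')$. The polynomial $Z\varphi-u'\in\PP_{k+1}$ is orthogonal to $\PP_k$. Hence Lemma~\ref{LEM:Rellich}(a), \eqref{EQ:MW}, \eqref{EQ:Zbound} and Lemma~\ref{LEM:HHO} give
\[
 \|\xi'\|_\dT\lesssim\|Z\zeta\|_\dT+\|Z\varphi\|_\dT+p^{1/2}\|Z\varphi\|_T+\|\nabla\theta'\|_T\lesssim\|\xi\|_\dT .
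\]
Therefore $a_T(\chi_z\zeta,\chi_z\zeta)\lesssim\sigma\|\xi\|_\dT^2\lesssim a_T(\mu,\mu)$.
\end{proof}

\subsection{Verification of \eqref{H2} and \eqref{H3} for full-gradient methods}
Let $W_T^0$ be the space of divergence-free fields in $RT_p$; it is contained in $\PP_p^d$. Define $G\mu\in W^0_T$ by
\[
 (G\mu,q)_T=(\mu,q\cdot\nu)_\dT\qquad\forall q\in W_T^0 .
\]
We need the polynomial lifting theorem; see \cite{BPS09} for triangles and \cite[App.~A]{EV20} for tetrahedra. For $f\in\PP_p(T)$ and $g\in\PP_p(\dT)$ with $\int_Tf=\int_\dT g$, there is $q\in RT_p$ with $\Div q=f$, $q\cdot\nu=g$ and
\begin{equation}\label{EQ:lifting}
 \|q\|_T\lesssim\sup\big\{(g,v)_\dT-(f,v)_T:\ v\in H^1(T),\ \|\nabla v\|_T=1\big\}.
\end{equation}

\begin{lemma}\label{LEM:full}
The full-gradient methods satisfy \eqref{EQ:goal}. Moreover, for $\mu,\eta\in\PP_p(\dT)$ and $1\le k\le p$,
\begin{gather}
 \|G\mu\|_T^2\le a_T(\mu,\mu)\le(1+C/p)\|G\mu\|_T^2,\label{EQ:full1}\\
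 p^{1/2}\|\theta\mu-\mu\|_\dT+k^{1/2}\|\mu-\Pi^k\mu\|_\dT\lesssim\|G\mu\|_T,\label{EQ:full2}\\
 \big|a_T(\eta,\chi_z\mu)-(G\mu,\lambda G\eta-p^{-1}\lambda EG\eta)_T\big|\lesssim\big(\|\mu\|_\dT+p^{-1/2}\|G\mu\|_T\big)\|G\eta\|_T .\label{EQ:full3}
\end{gather}
\end{lemma}
\begin{proof}
\emph{A lifting of $\mu$.} Let $u$ be the RT-H minimizer. Its discrete gradient is divergence-free, and so equals $G\mu$. For $f,g,q$ as in \eqref{EQ:lifting}, we thus have $(g,\mu)_\dT-(f,u)_T=(G\mu,q)_T$. By \eqref{EQ:lifting} and the Hahn--Banach theorem, there is $v\in H^1(T)$ with $\|\nabla v\|_T\lesssim\|G\mu\|_T$ and $(g,v-\mu)_\dT=(f,v-u)_T$ for all such pairs. Normalize $v$ by $\int_T(v-u)=0$. Then $\pi^pv=u$ and $\Pi v=\mu$. In particular, $G\mu$ is the projection of $\nabla v$ onto $RT_p$.

\emph{Proof of \eqref{EQ:full1} and \eqref{EQ:full2}.} For any cell unknown, $G\mu$ is the projection of the discrete gradient onto $W^0_T$. This gives the lower bound in \eqref{EQ:full1}. The upper bound follows from $G_T(\pi v,\mu)=G\mu$ and \eqref{EQ:stab}. By Pythagoras, the minimizer $u^*$ in \eqref{EQ:aT} satisfies $\|G_T(u^*,\mu)-G\mu\|_T\lesssim p^{-1/2}\|G\mu\|_T$. Testing with $x-z$ gives the same bound for $|\int_T(u^*-v)|$. So $\theta\mu$ differs from the elliptic projection $\hat\theta$ of $v$ by $O(p^{-1/2}\|G\mu\|_T)$ in $H^1(T)$. The Aubin--Nitsche argument gives $\|v-\hat\theta\|_T\lesssim p^{-1}\|\nabla v\|_T$, and hence $\|v-\hat\theta\|_\dT\lesssim p^{-1/2}\|\nabla v\|_T$. Now \eqref{EQ:MW} and $\mu=\Pi v$ prove \eqref{EQ:full2}.

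\emph{Proof of \eqref{EQ:goal} and \eqref{EQ:full3}.} Let $\psi\in H^1_0(T)$ solve $-\Delta\psi=v$. Since $(G\mu,\nabla\psi)_T=0$,
\[
 \|v\|_T^2=(\nabla v-G\mu,\nabla\psi-\pi^p\nabla\psi)_T-(v,\partial_\nu\psi)_\dT .
\]
By \eqref{EQ:approx} and \eqref{EQ:MW}, it follows that $\|v\|_T\lesssim\|\mu\|_\dT+p^{-1/2}\|G\mu\|_T$. For $q\in W_T^0$, \eqref{EQ:adjoint} gives $\Div\tilde q=\nabla\lambda\cdot q$ and
\[
 (G\chi_z\mu,q)_T=(v,\tilde q\cdot\nu)_\dT=(G\mu,\tilde q)_T+(v,\nabla\lambda\cdot q)_T .
\]
By \eqref{EQ:Bernstein}, $\|\tilde q\|_T\lesssim\|q\|_T$ and $\|\tilde q-\lambda q+p^{-1}\lambda Eq\|_T\lesssim p^{-1}\|q\|_T$. The first bound and \eqref{EQ:full1} prove \eqref{EQ:goal}. The second, with $q=G\eta$, proves \eqref{EQ:full3}, because \eqref{EQ:full1} bounds the form $a_T-(G\cdot,G\cdot)_T$ by $Cp^{-1}\|G\cdot\|_T\|G\cdot\|_T$.
\end{proof}

Since \eqref{EQ:full2} contains \eqref{EQ:theta}, all assumptions are verified.

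%======================================================================
\section{Analysis of the injection operators}\label{SEC:injection}
%======================================================================

All three operators satisfy \eqref{I1}, since $\theta w=J_{\ell-1}w=w$ for $w\in\Vc_{\ell-1}$. We write $h=h_{\ell-1}\simeq h_\ell$.

\subsection{Boundedness}

\begin{lemma}\label{LEM:bounded}
For all methods of Table~\ref{TAB}, \eqref{I2} holds with $C_I\lesssim\log(p+2)$ for $I^3_\ell$, and with $C_I\lesssim1$ for $I^4_\ell$.
\end{lemma}
\begin{proof}
Let $\theta=\theta\mu$. By \eqref{EQ:theta}, $\|\nabla_h\theta\|+h^{-1}\|\theta\|\lesssim\tn\mu_h$. The functions $\theta_z$ are orthogonal projections, so $\sum_z\lambda_z\theta_z\in H^1_0(\Omega)$ satisfies the same bound. The trace inequality and \eqref{EQ:upper} prove the claim for $I^4_\ell$. The trace inequality also gives $h^{-1}\|I^3_\ell\mu\|_\ell\lesssim\tn\mu_h$.

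To bound $\en{I^3_\ell\mu}$, take a fine cell $\bar T$ in a coarse cell $T$, scaled to unit size. On $\partial\bar T$,
\[
 I^3_\ell\mu=\Pi(\theta|_T)-\sum_F\Pi(1_FV_F),
\]
where $F$ runs through the faces of $\bar T$ contained in $\dT$. If $F\subset\partial\Omega$, then $V_F=\theta|_T$. Otherwise $V_F=\frac12(\theta|_T-\theta|_{T'}\circ\Phi)$, where $\Phi$ is the affine map of $T$ onto its neighbor $T'$ that fixes their common face. By \eqref{EQ:theta}, $\|V_F\|_{H^1(T)}$ is bounded by the energy norm of $\mu$ on $T$ and its neighbors. In view of \eqref{EQ:upper}, it remains to show
\begin{equation}\label{EQ:face}
 a_{\bar T}\big(\Pi(1_FV),\Pi(1_FV)\big)^{1/2}\lesssim\log(p+2)\,\|V\|_{H^1(\bar T)}\qquad\forall V\in H^1(\bar T).
\end{equation}

We use a face cutoff, as is customary in substructuring. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $\bar T$, with $\lambda_0=0$ on $F$. Put $\epsilon=(p+2)^{-4}$ and $\phi=\prod_{i=1}^d\lambda_i/(\lambda_i+\lambda_0+\epsilon)$. Then $\phi=0$ on $\partial\bar T\setminus F$, and
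\[
 \|1-\phi\|_{L^4(F)}\lesssim\epsilon^{1/4},\qquad|\nabla\phi|\lesssim\sum_{i=1}^d(r_i+\epsilon)^{-1},
\]
where $r_i$ is the distance to $\{\lambda_0=\lambda_i=0\}$. Extend $V$ to $\mathbb R^d$. The logarithmic Hardy inequality, in the planes normal to this set, gives $\|V/(r_i(1+|\log r_i|))\|_{\bar T}\lesssim\|V\|_{H^1(\bar T)}$. Hence $\|\nabla(\phi V)\|_{\bar T}\lesssim|\log\epsilon|\,\|V\|_{H^1(\bar T)}$. The trace embedding $H^1(\bar T)\to L^4(F)$ gives $\|(1-\phi)V\|_F\lesssim p^{-1}\|V\|_{H^1(\bar T)}$. Applying the two bounds \eqref{EQ:upper} to the two terms of $1_FV=\phi V+1_F(1-\phi)V$ proves \eqref{EQ:face}.
\end{proof}

\begin{lemma}\label{LEM:I5}
For $I^5_\ell$, we have $C_I\lesssim m^{1/2}$ and $\varepsilon_\ell\lesssim m^{-1/10}$.
\end{lemma}
\begin{proof}
Let $\en\mu=1$ and $y=J_{\ell-1}\mu-\Pc_{\ell-1}\mu$. Let $Q$ be the scaled stiffness matrix in the definition of $I^5_\ell$, acting on nodal values. Then
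\[
 I^5_\ell\mu=\Pc_{\ell-1}\mu+(1-Q)^my=J_{\ell-1}\mu-\big(1-(1-Q)^m\big)y .
\]
For $x\in[0,1]$, we have $x(1-x)^{2m}\le1/m$ and $(1-(1-x)^m)^2\le mx$. The first inequality and Lemma~\ref{LEM:split} give
\[
 \|\nabla(1-Q)^my\|\lesssim\|\nabla y_1\|+m^{-1/2}h^{-1}\|y_2\|\lesssim t^{-1/4}+m^{-1/2}t .
\]
With $t=m^{2/5}$, we get $\en{I^5_\ell\mu}\le1+Cm^{-1/10}$. So \eqref{EQ:criterion} applies with $\eta''=0$. The second inequality gives $\|I^5_\ell\mu-J_{\ell-1}\mu\|\lesssim m^{1/2}h$, and \eqref{I2} follows from \eqref{EQ:J}.
\end{proof}

\subsection{Smoothing at high degree}
In this subsection the method is a full-gradient method. We show that one sweep almost annihilates every function of bounded energy that is small in $L^2$. This will outweigh the logarithm in Lemma~\ref{LEM:bounded}. First, the patch solves preserve smallness in $L^2$.

\begin{lemma}\label{LEM:L2}
For $\mu\in M_\ell$, each color $c$, and $1\le k\le p$,
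\[
 h^{-1}\|P^c\mu\|_\ell\lesssim k\,h^{-1}\|\mu\|_\ell+k^{-1/2}\en\mu .
\]
\end{lemma}
\begin{proof}
Fix $z$ and scale $\omega_z$ to unit size. Let $\Gamma$ be the union of the interior faces containing $z$, and $\Gamma'$ the union of the faces opposite to $z$. Put $\alpha^2=\sum_{T\ni z}a_T(\mu,\mu)$, $w=P_z\mu$ and $g=\Pi^kw$. Then $\en w\le\alpha$, and $\|w-g\|_\Gamma\lesssim k^{-1/2}\alpha$ by \eqref{EQ:full2}.

Let $\psi\in M_z$ solve $(G\psi,G\eta)=(g,\eta)_\Gamma$ for all $\eta\in M_z$, and put $q=G\psi$. Then $\|q\|+\|\psi\|_\Gamma\lesssim\|g\|_\Gamma$, and the two outer normal traces of $q$ on a face in $\Gamma$ sum to $g$. Cell by cell, $Eq$ lies in $W_T^0$, and its normal traces on $\Gamma$ sum to $Eg$. By the definition of $G$ and \eqref{EQ:inverse},
\[
 (q,Eq)=(\psi,Eg)_\Gamma\lesssim k^2\|g\|_\Gamma^2 .
\]
On the other hand, $(q,Eq)=\frac12\int_{\Gamma'}((x-z)\cdot\nu)|q|^2-\frac d2\|q\|^2$. Hence $\|q\|_{\Gamma'}\lesssim k\|g\|_\Gamma$.

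Since $a_\ell(\psi,\mu-w)=0$, \eqref{EQ:full1} gives $|(q,G\mu-Gw)|\lesssim p^{-1}\|q\|\alpha$. Thus
\[
 \|g\|_\Gamma^2=(q,Gw)\le(g,\mu)_\Gamma+(q\cdot\nu,\mu)_{\Gamma'}+Cp^{-1}\|g\|_\Gamma\,\alpha .
\]
We conclude that $\|w\|_\Gamma\lesssim k\|\mu\|_{\Gamma\cup\Gamma'}+k^{-1/2}\alpha$. Scale back and sum the squares over $z$.
\end{proof}

\begin{lemma}[Compactness of one sweep]\label{LEM:sweep}
Let $\mu\in M_\ell$ with $\en\mu\le1$ and $h^{-1}\|\mu\|_\ell\le t$, where $p^{-1/2}\le t\le1$. Then $\en{K\mu}+\en{K^*\mu}\lesssim t^{\gamma}$ with $\gamma=6^{-N}$.
\end{lemma}
\begin{proof}
By symmetry we consider $K$. Let $\mu^0=\mu$, $w^c=P^c\mu^{c-1}$ and $\mu^c=\mu^{c-1}-w^c$. All these functions have energy at most one. If $h^{-1}\|\mu^{c-1}\|_\ell\lesssim s$ with $t\le s\le1$, then Lemma~\ref{LEM:L2} with $k=\lfloor s^{-2/3}\rfloor$ gives $h^{-1}\|w^c\|_\ell\lesssim s^{1/3}$. By induction,
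\[
 h^{-1}\big(\|\mu^c\|_\ell+\|w^c\|_\ell\big)\lesssim\tau:=t^{3^{-N}}\qquad\text{for all }c .
\]

Fix a color $c$. Let $\lambda^c$ and $\chi^c$ be the sums of $\lambda_z$ and $\chi_z$ over that color, and define the seminorm $|\eta|_c=\|\sqrt{\lambda^c}\,G\eta\|$. Let $y$ be any of the functions $\mu^b$, $w^b$, and let $\en\eta\le1$. We claim the Caccioppoli-type estimates
\begin{equation}\label{EQ:Caccioppoli}
 |y|_c^2\le a_\ell(y,\chi^cy)+C\tau,\qquad|a_\ell(\eta,\chi^cy)|\lesssim|\eta|_c+\tau .
\end{equation}
To see them, sum \eqref{EQ:full3} over the cells; the error is $O(\tau)$. For the first estimate, \eqref{EQ:parts} gives $|(Gy,\lambda EGy)_T|\lesssim\|Gy\|_T^2$. For the second, \eqref{EQ:parts} and \eqref{EQ:Bernstein} give
\[
 p^{-1}|(Gy,\lambda EG\eta)_T|\lesssim\|Gy\|_T\big(\|\sqrt\lambda\,G\eta\|_T+p^{-1}\|G\eta\|_T\big).
\]

The range of $\chi^c$ lies in that of $P^c$, so $a_\ell(\mu^c,\chi^c\mu^c)=0$. Hence $|\mu^c|_c\lesssim\tau^{1/2}$. Now let $b>c$. As $\chi^c$ acts face by face, $\chi^cw^b$ lies in the range of $P^b$. Thus $a_\ell(w^b,\chi^cw^b)=a_\ell(\mu^{b-1},\chi^cw^b)$, and \eqref{EQ:Caccioppoli} yields
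\[
 |\mu^b|_c\le|\mu^{b-1}|_c+|w^b|_c\lesssim\big(|\mu^{b-1}|_c+\tau\big)^{1/2}.
\]
It follows that $|\mu^N|_c\lesssim\tau^{2^{-N}}=t^\gamma$ for every $c$. Since $\sum_c\lambda^c=1$, \eqref{EQ:full1} finishes the proof.
\end{proof}

\begin{lemma}\label{LEM:I3}
For a full-gradient method with $I^3_\ell$, we have $\varepsilon_\ell\lesssim\max\{n_\ell,p\}^{-\gamma/9}$.
\end{lemma}
\begin{proof}
If $n_\ell\ge p$, use Theorem~\ref{TH:abstract}(iii) and Lemma~\ref{LEM:bounded}. It remains to prove $\varepsilon_\ell\lesssim p^{-\gamma/9}$. Let $\mu\in M_{\ell-1}$ with $\en\mu=1$, and put $\theta=\theta\mu$. Then $\|\nabla_h\theta\|\le1$. By \eqref{EQ:full2}, the jumps of $\theta$ on the coarse faces, including its traces on $\partial\Omega$, satisfy $\sum_F\|[\theta]\|_F^2\lesssim h/p$.

Subdivide $\mesh_{\ell-1}$ uniformly into a shape-regular mesh of size $\simeq h/p$. Nodal averaging of the cell means of $\theta$ on this mesh gives $\hat v\in H^1_0(\Omega)$ with
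\[
 \|\nabla\hat v\|^2+\frac{p^2}{h^2}\|\hat v-\theta\|^2\lesssim\|\nabla_h\theta\|^2+\frac ph\sum_F\|[\theta]\|_F^2\lesssim1 .
\]
For $q\in H^1(\Omega)^d$, integration by parts on the coarse cells shows
\[
 |(\nabla\hat v-\nabla_h\theta,q)|\le|(\hat v-\theta,\Div q)|+\sum_F\|[\theta]\|_F\|q\|_F\lesssim p^{-1/2}\big(\|q\|+h\|\nabla q\|\big).
\]
The left side is also $\lesssim\|q\|$. By interpolation it is $\lesssim p^{-1/8}(\|q\|+h^{1/4}\|q\|_{H^{1/4}})$. Let $v=R_r\hat v$ with $r=hp^{-1/4}$. By \eqref{EQ:R},
\[
 \|\nabla v\|^2=(\nabla_h\theta,\nabla v)+(\nabla\hat v-\nabla_h\theta,\nabla v)\le(1+Cp^{-1/16})\|\nabla v\|,
\]
and $\|v-\theta\|\lesssim hp^{-1/4}$.

Take $\eta'=\Pi v\in M_\ell$ and $\eta''=I^3_\ell\mu-\eta'$ in \eqref{EQ:criterion}. Since $G\eta'$ is a projection of $\nabla v$, \eqref{EQ:full1} gives $\en{\eta'}\le1+Cp^{-1/16}$. The proof of Lemma~\ref{LEM:bounded} gives $\en{\eta''}\lesssim\log(p+2)$. By the trace inequality on the fine cells,
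\[
 \|\eta''\|_\ell^2\lesssim\|\theta-v\|\big(\|\theta-v\|+h\|\nabla_h(\theta-v)\|\big)\lesssim h^2p^{-1/4}.
\]
Apply Lemma~\ref{LEM:sweep} with $t=p^{-1/8}$ to a multiple of $\eta''$. Further sweeps do not increase the energy, so $\en{S_\ell^*\eta''}\lesssim\log(p+2)\,p^{-\gamma/8}\lesssim p^{-\gamma/9}$.
\end{proof}

\subsection{Proofs of the main results}
By Section~\ref{SEC:verification}, Theorem~\ref{TH:abstract} applies to all methods of Table~\ref{TAB}.

\begin{proof}[Proof of Theorem~\ref{TH:main}]
We have the following bounds for $C_I$, and the following choices of $\varepsilon\ge\sup_k\varepsilon_k$.
\begin{enumerate}[label=(\alph*)]
\item $C_I\le n^{2/5}$, and $\varepsilon=Cn^{-1/10}$ by Theorem~\ref{TH:abstract}(iii). The two examples follow from Lemma~\ref{LEM:bounded}, after enlarging $n_0$.
\item $C_I\lesssim m^{1/2}$ and $\varepsilon=Cm^{-1/10}$, by Lemma~\ref{LEM:I5}.
\item $C_I\lesssim\log(p+2)$ and $\varepsilon=C\max\{n,p\}^{-\gamma/9}$, by Lemmas~\ref{LEM:bounded} and~\ref{LEM:I3}.
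\end{enumerate}
Thus $\varepsilon$ and $\varepsilon\log^2(C_I/\varepsilon)$ tend to zero as $n$, $m$, or $\max\{n,p\}$, respectively, tends to infinity. For large enough thresholds, Theorem~\ref{TH:abstract} places the spectrum of the self-adjoint operator $B_\ell A_\ell$ in $[c_0,\frac32]$. Take $\delta=\max\{1-c_0,\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:variable}]
We use Theorem~\ref{TH:abstract}(i) and $n_{\ell-i}\ge\rho_1^i$. By part (iii),
\[
 \sum_k\log(1+\varepsilon_k)\lesssim\sum_{i\ge0}\Big(\rho_1^{-i/10}+\log\big(1+C_I\rho_1^{-i/2}\big)\Big)\lesssim\log^2(2C_I).
\]
For $I^4_\ell$ we have $C_I\lesssim1$. For a full-gradient method with $I^3_\ell$, Lemma~\ref{LEM:I3} gives $\sum_k\varepsilon_k\lesssim1$.
\end{proof}

%======================================================================
\section{Conclusions}\label{SEC:conclusions}
%======================================================================

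With vertex patch smoothing, the homogeneous V-cycle for HHO converges uniformly in the level and in the degree. Neither full elliptic regularity nor a modified stabilization is needed. Two questions about $I^3_\ell$ remain open. We do not know whether the factor $\log^{5/2}(p+2)$ in Theorem~\ref{TH:main}(a) can be removed for the classical method, for which we have no analogue of \eqref{EQ:full3}. Nor do we know whether the finitely many pairs $(n,p)$ left out of Theorem~\ref{TH:main}(c) are true exceptions. The thresholds $n_0$, $m_0$, $p_0$ and the exponents have not been optimized, and we make no claim about their size in practice.

\end{document}
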